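\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\labelenumi}{\rm(\alph{enumi})}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}_{2}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Gen}{\operatorname{Gen}}

\begin{document}

\title{The Mislin genus of $SU(n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 1974 Zabrodsky gave a lower bound for the order of the Mislin genus of
$SU(n)$. We show that this bound is almost never attained. It first fails for
$SU(5)$, whose genus has order $8$ rather than $4$, and it fails for all but
$O((\log x)^{2})$ of the integers $n\leq x$.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Let $X$ be a simply-connected finite complex. The \emph{Mislin genus}
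$\Gen(X)$ is the set of homotopy types of simply-connected complexes $Y$ of
finite type such that $Y_{(p)}\simeq X_{(p)}$ for every prime $p$~\cite{Mis}.
It measures how far the local homotopy types of $X$ are from determining $X$.
For example, the Hilton--Roitberg manifold~\cite{HR} is in the genus of $Sp(2)$
but is not homotopy equivalent to $Sp(2)$.

Zabrodsky~\cite{Z} showed that the genus of a finite $H$-space is a finite
abelian group, which can be calculated once one knows how the self-maps of the
space act on cohomology. For $SU(n)$, complex $K$-theory imposes congruences on
this action, and these lead to his lower bound
\begin{equation}
  \label{bound}
  |\Gen(SU(n))|\geq z_{n},\qquad
  z_{n}=\prod_{m=3}^{n-1}\frac{\varphi(m!)}{2},
\end{equation}
where $\varphi$ is Euler's function. If the $K$-theoretic congruences were the
only restrictions on self-maps of $SU(n)$ then~(\ref{bound}) would be an
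equality. They are the only restrictions for the subspace
$\Sigma\C P^{n-1}$; see McGibbon's paper~\cite{Mc1} on self-maps of projective
spaces, and his survey~\cite{Mc2} for background on the genus. As far as we
know, it has remained open whether~(\ref{bound}) is always an equality. We show
that it rarely is.

\begin{theorem}
  \label{main}
  The following hold:
  \begin{enumerate}
    \item the genus of $SU(n)$ is trivial for $n=3,4$, while
          $\Gen(SU(5))\cong(\Z/2\Z)^{3}$ and $z_{5}=4$;
    \item if $n=2^{k}+1$ with $k\geq 2$, or if $|n-2^{a}-2^{b}|>8$ for all
          integers $a,b\geq 0$, then $|\Gen(SU(n))|$ is a multiple of $2z_{n}$.
  \end{enumerate}
  In particular, {\rm(\ref{bound})} is strict for all but $O((\log x)^{2})$ of
  the integers $n\leq x$.
\end{theorem}

The reason is a new restriction on self-maps. For the values of $n$ in
part~(b), the second exterior power $SU(n)\longrightarrow SU(\infty)$ cannot be
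deformed into $SU(n)$, although $K$-theory permits it. We do not determine the
exact order of the genus for $n\geq 6$, and we leave the sharpness
of~(\ref{bound}) undecided for the values of $n$ that the theorem omits.

We borrow two auxiliary tools from Cutler and Theriault's work on $SU(4)$-gauge
groups~\cite{CT}. They use Miller's stable splitting~\cite{M} and the quotient
$SU(n)/SU(n-2)$ to control an unstable map, up to a term of order $2$ that
factors through a smash product. They then dispose of that term by looping. In
our problem there is also a mod-$2$ obstruction carried by a
smash product. We deloop instead, and find that the obstruction is nonzero. It
is detected by Steenrod operations on relative Chern classes. The use of the
classes $c_{m}$, $m>n$, to study maps into $U(n)$ is in the spirit of Hamanaka
and Kono's unstable $K$-theory~\cite{HK}.

\section{Determining the genus from self-maps}
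\label{sec:prelim}

Assume throughout that $n\geq 3$. Write
$H^{*}(SU(n);\Z)=\Lambda(x_{1},\ldots,x_{n-1})$, where the primitive class
$x_{i}$ of degree $2i+1$ is the suspension of the Chern class $c_{i+1}$. The
\emph{degree vector} of a self-map $h$ of $SU(n)$ is the element
$(d_{1},\ldots,d_{n-1})$ of the ring $\Z^{n-1}$ given by
$h^{*}(x_{i})\equiv d_{i}x_{i}$ modulo decomposables. Let
$D_{n}\subseteq\Z^{n-1}$ be the set of all degree vectors. For $SU(n)$,
Zabrodsky's theorem reads as follows.

\begin{theorem}[\cite{Z}; see also~\cite{Mc2}]
  \label{Zab}
  For every sufficiently divisible integer $N$, the group $\Gen(SU(n))$ is the
  quotient of $U=((\Z/N\Z)^{\times})^{n-1}$ by the subgroup generated by
  $\{\pm1\}^{n-1}$ and by those elements of $D_{n}$ whose entries are all prime
  to $N$.\qed
\end{theorem}

For $j\in\Z$ let $v_{j}=(j,j^{2},\ldots,j^{n-1})$, and let $R_{n}$ be the
subring of $\Z^{n-1}$ spanned by these vectors. Let $A=\Sigma\C P^{n-1}$,
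regarded as a subspace of $SU(n)$ in the usual way. Let $L$ be the Hopf line
bundle over $\C P^{n-1}$ and let $y=c_{1}(L)$. Sending a class with Chern
character $\sum d_{i}y^{i}/i!$ to $(d_{1},\ldots,d_{n-1})$ gives an isomorphism
\begin{equation}
  \label{KA}
  K^{-1}(A)\cong\widetilde{K}(\C P^{n-1})\cong R_{n}.
\end{equation}
It takes $L^{j}-1$ to $v_{j}$, and the class of the inclusion of $A$ to $v_{1}$.
The images $u_{m}$ of $(L-1)^{m}$, $1\leq m\leq n-1$, form a basis of $R_{n}$.
The first $m-1$ entries of $u_{m}$ are zero and the $m^{th}$ is $m!$.

\begin{lemma}
  \label{Dn}
  The set $D_{n}$ is a subring of $R_{n}$ of finite index, and it contains
  $v_{1}$ and $v_{-1}$.
\end{lemma}

\begin{proof}
Degree vectors add under the pointwise product of maps and multiply under
composition. The identity and the transpose give $v_{1}$ and $v_{-1}$. The
restriction of a self-map to $A$ defines a class in $K^{-1}(A)$, whose image
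under~(\ref{KA}) is the degree vector. So $D_{n}\subseteq R_{n}$. Since $SU(n)$
is a finite complex, a nonzero multiple of $x_{i}$ is induced by a map to
$S^{2i+1}$. Composing with a generator of $\pi_{2i+1}(SU(n))$ gives a degree
vector that is nonzero exactly in the $i^{th}$ place. Hence the index is finite.
\end{proof}

Fix $N$ as in Theorem~\ref{Zab}, divisible by $24(n-1)!$ and such that
$N\Z^{n-1}\subseteq D_{n}$. For $B=D_{n}$ or $R_{n}$, let $U(B)$ be the subgroup
of $U$ represented by the elements of $B$ whose entries are prime to $N$.

\begin{lemma}
  \label{index}
  We have $|\Gen(SU(n))|=z_{n}\cdot[U(R_{n}):U(D_{n})]$.
\end{lemma}

\begin{proof}
By Fermat's theorem, an element of $R_{n}$ satisfies $d_{m}\equiv d_{m-p+1}$
modulo $p$ for each prime $p\leq m$. Taking $p=3$ shows that the only vectors of
signs in $R_{n}$ are $\pm v_{1}$ and $\pm v_{-1}$. These four lie in $D_{n}$, so
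Theorem~\ref{Zab} gives $|\Gen(SU(n))|=[U:U(D_{n})]/2^{n-3}$.

The form of the basis $\{u_{m}\}$ shows that, for an element of $R_{n}$, the
entries $d_{1},\ldots,d_{m-1}$ determine $d_{m}$ modulo $m!$ and place no other
restriction on it. If these entries are prime to $N$ then, by the congruences
above, $d_{m}$ is a unit modulo $m!$. Therefore
$[U:U(R_{n})]=\prod_{m=1}^{n-1}\varphi(m!)=2^{n-3}z_{n}$, and the lemma follows.
\end{proof}

This recovers~(\ref{bound}), and reduces our problem to comparing $D_{n}$ with
$R_{n}$. The comparison is made by the next theorem, which is proved in
Section~\ref{sec:proof}.

\begin{theorem}
  \label{degrees}
  The following hold:
  \begin{enumerate}
    \item if $n$ is as in Theorem~\ref{main}~{\rm(b)} then no odd multiple of
          $v_{2}=(2,4,\ldots,2^{n-1})$ is in $D_{n}$;
    \item $D_{n}=R_{n}$ for $n=3,4$;
    \item a vector $(d_{1},d_{2},d_{3},d_{4})$ is in $D_{5}$ if and only if
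          \[d_{1}\equiv d_{2}\pmod{2},\qquad d_{1}\equiv d_{3}\pmod{12},\qquad
            d_{2}\equiv d_{4}\pmod{24}.\]
  \end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{main}, assuming Theorem~\ref{degrees}]
For $n=3,4$ we have $z_{n}=1$, so the genus is trivial by Lemma~\ref{index}. For
$n=5$, the subgroup $U(D_{5})$ is the kernel of the surjection
\[U\longrightarrow(\Z/12\Z)^{\times}\times(\Z/24\Z)^{\times},\qquad
  (d_{1},d_{2},d_{3},d_{4})\mapsto(d_{3}/d_{1},\,d_{4}/d_{2}).\]
Dividing out the signs leaves $\Z/2\Z\times(\Z/2\Z)^{2}$. This proves part~(a).

For part~(b), let $e$ be the largest odd divisor of $N$. The entries of
$v_{1}+ev_{2}$ are odd and congruent to $1$ modulo $e$. So this vector represents
an element of $U(R_{n})$ whose order is a power of $2$. It is not in $D_{n}$ by
Theorem~\ref{degrees}~(a), and as $N\Z^{n-1}\subseteq D_{n}$ its class is not in
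$U(D_{n})$. Thus the index in Lemma~\ref{index} is even.

The last assertion holds because only $O((\log x)^{2})$ integers below $x+8$ are
sums of two powers of $2$.
\end{proof}

\section{An initial supply of self-maps}
\label{sec:supply}

We first construct the maps needed for parts~(b) and~(c) of
Theorem~\ref{degrees}. Recall that $[X,SU(n)]\cong[X,SU(\infty)]$ if
$\dim X\leq 2n-1$.

\begin{lemma}
  \label{easy}
  The ring $D_{n}$ contains $(1,1,\ldots,1)$, $(0,2,0,2,\ldots)$ and
  $(0,\ldots,0,(n-1)!)$.
\end{lemma}

\begin{proof}
The first two are $v_{1}$ and $v_{1}+v_{-1}$. The third is $u_{n-1}$. It is
represented by a map $A\to SU(n)$ that factors through the pinch map to
$S^{2n-1}$, and the pinch map extends to the projection $SU(n)\to S^{2n-1}$.
\end{proof}

\begin{lemma}
  \label{SU5map}
  The ring $D_{5}$ contains $2u_{3}=(0,0,12,72)$.
\end{lemma}

\begin{proof}
Let $W=SU(5)/SU(3)$. Then $W=Q\cup_{\psi}e^{16}$, where
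$Q=\Sigma\C P^{4}/\Sigma\C P^{2}$, and the projection $SU(5)\to W$ restricts to
the quotient map $A\to Q$.

We claim that $2\Sigma\psi=0$. The space $W$ is the sphere bundle of a real
vector bundle over $S^{9}$, classified by some
$\alpha\in\pi_{8}(SO(8))\cong(\Z/2\Z)^{3}$~\cite{Ke}. The Thom space is
$S^{8}\cup_{J\alpha}e^{17}$, and $\Sigma W$ is the cofibre of the zero section.
So $\Sigma W$ has a cell structure $(S^{8}\cup e^{10})\cup e^{17}$ in which the
top cell is attached through $J\alpha$. The kernel of
$\pi_{16}(\Sigma Q)\to\pi_{16}(\Sigma W)$ is therefore generated by an element of
order at most $2$. This kernel contains $\Sigma\psi$, proving the claim.

The class $(L-1)^{3}$ vanishes on $\C P^{2}$, so $u_{3}$ is represented by a
composite $A\to Q\stackrel{g}{\longrightarrow}SU(5)$. The obstruction to
extending the pointwise square of $g$ over $W$ is $2(g\circ\psi)$. Its adjoint
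$S^{16}\to BSU(5)$ factors through $2\Sigma\psi$, so it vanishes. Composing an
extension with $SU(5)\to W$ gives the required map.
\end{proof}

\section{Miller's splitting and the projective plane}
\label{sec:Miller}

From here on cohomology has $\F$-coefficients unless stated otherwise. Let
$V=\C^{n-1}\subset\C^{n}$. Restriction to $V$ identifies $SU(n)$ with the
Stiefel manifold of isometric embeddings $V\to\C^{n}$. Let $F_{k}$ be the set of
$g\in SU(n)$ for which $(g-1)|_{V}$ has rank at most $k$. Then $F_{1}=A$. Let
$\zeta_{k}$ be the canonical bundle over the Grassmannian $G_{k}(V)$, and let
$\mathfrak{u}(\zeta_{k})$ be its bundle of skew-Hermitian endomorphisms.

\begin{theorem}[Miller~\cite{M}; see also~\cite{Cr}]
  \label{Miller}
  The quotient $F_{k}/F_{k-1}$ is the Thom space of
  $\mathfrak{u}(\zeta_{k})\oplus\zeta_{k}^{*}$ over $G_{k}(V)$, and each inclusion
  $F_{k}\to SU(n)$ has a stable left homotopy inverse.\qed
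\end{theorem}

\begin{remark}
Every element of $R_{n}$ is represented by a map $A\to SU(n)$, and hence, by
Theorem~\ref{Miller}, by a stable self-map of $SU(n)$. So
Theorem~\ref{degrees}~(a) is an unstable phenomenon. We will locate it on the
second summand $F_{2}/F_{1}$.
\end{remark}

\begin{lemma}
  \label{F2}
  The following hold:
  \begin{enumerate}
    \item the multiplication on $SU(n)$ takes $A\times A$ into $F_{2}$;
    \item the restriction $K^{-1}(F_{2})\to K^{-1}(A)$ is injective;
    \item the restriction $H^{*}(SU(n))\to H^{*}(F_{2})$ is surjective.
  \end{enumerate}
\end{lemma}

\begin{proof}
An element of $A$ has the form $\rho z$, where $\rho\in U(n)$ fixes a hyperplane
and $z\in U(n)$ fixes $V$. The product
$\rho z\rho'z'=\rho(z\rho'z^{-1})zz'$ agrees on $V$ with $\rho(z\rho'z^{-1})$,
which fixes a subspace of codimension $2$. This gives part~(a). The space
$F_{2}/F_{1}$ is the Thom space of a real $8$-plane bundle over a complex
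Grassmannian, so its cells are even dimensional and $K^{-1}(F_{2}/F_{1})=0$. This
gives part~(b). Part~(c) follows from the stable splitting.
\end{proof}

Let $Y$ be the mapping cone of the Hopf construction $A\ast A\to\Sigma F_{2}$ on
the multiplication in Lemma~\ref{F2}~(a). It maps to the projective plane of
$SU(n)$, and so there is a map $\jmath\colon Y\to BSU(n)$ extending the adjoint
of the inclusion of $F_{2}$. Let
\[\pi\colon Y\longrightarrow Y/\Sigma F_{2}\simeq\Sigma A\wedge\Sigma A\]
be the quotient map. For $m\geq 1$ let
\[B_{m}=\F[s,t]/(s^{m},t^{m}).\]
Since $\Sigma A\wedge\Sigma A=\Sigma^{4}\C P^{n-1}\wedge\C P^{n-1}$, we may
identify $H^{*}(Y,\Sigma F_{2})$ with the ideal $(st)\subset B_{n}$, where
$s^{a}t^{b}$ lies in dimension $2a+2b+4$. This identification respects Steenrod
operations.

\begin{lemma}
  \label{Ycoh}
  The following hold:
  \begin{enumerate}
    \item $\widetilde{H}^{*}(Y)$ acts trivially on $H^{*}(Y,\Sigma F_{2})$;
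    \item $\jmath^{*}(c_{a+1}c_{b+1})=\pi^{*}(s^{a}t^{b})$ for
          $1\leq a,b\leq n-1$, and $\jmath^{*}$ annihilates products of three
          Chern classes;
    \item the kernel of $\pi^{*}$ is spanned by the elements
          $s^{a}t^{b}+s^{b}t^{a}$.
  \end{enumerate}
\end{lemma}

\begin{proof}
Part~(a) holds in any mapping cone, since the action may be computed on the
cone, which is contractible. The first statement of part~(b) is the product
formula of Browder and Thomas for the projective plane~\cite{BT}, and the second
then follows from part~(a). The kernel of $\pi^{*}$ is the image of the map
induced by the Hopf construction. By Lemma~\ref{F2}~(c), this is the image of the
reduced coproduct of $H^{*}(SU(n))$ restricted to $A\wedge A$. The $x_{i}$ are
primitive and products vanish on $A$. So $x_{a}x_{b}$ maps to
$s^{a}t^{b}+s^{b}t^{a}$, and monomials of any other length map to zero.
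\end{proof}

\section{The relative Chern classes of the second exterior power}
\label{sec:Chern}

Let $e$ be an odd integer, and let $\xi\colon BSU(n)\to BU$ classify $e$ times
the second exterior power of the universal bundle. Write
$\delta_{m}=n-2^{m-1}$ and $\bar{c}_{m}=(-1)^{m-1}c_{m}$.

\begin{lemma}
  \label{Chern}
  In $H^{*}(BSU(n);\mathbb{Q})$, modulo products of three Chern classes,
  \[\bar{c}_{m}(\xi)=e\delta_{m}\bar{c}_{m}
     +\tfrac{1}{2}\sum_{i+j=m}\gamma_{i,j}\,\bar{c}_{i}\bar{c}_{j},\qquad
    \gamma_{i,j}=e\delta_{m}-e^{2}\delta_{i}\delta_{j}
     +e(m-1)\binom{m-2}{i-1},\]
  where the sum is over $i,j\geq 2$.
\end{lemma}

\begin{proof}
Let $p_{m}$ be the $m^{th}$ power sum of the Chern roots. The roots of the
exterior square are the sums of pairs of distinct roots, so
\[p_{m}(\xi)=e\delta_{m}p_{m}
   +\frac{e}{2}\sum_{\substack{i+j=m\\ i,j>0}}\binom{m}{i}p_{i}p_{j}.\]
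For any bundle, $1-\sum\bar{c}_{m}z^{m}=\exp(-\sum p_{m}z^{m}/m)$. Modulo triple
products this says that
\[\frac{p_{m}}{m}=\bar{c}_{m}+\tfrac{1}{2}\sum_{i+j=m}\bar{c}_{i}\bar{c}_{j},
  \qquad
  \bar{c}_{m}=\frac{p_{m}}{m}-\tfrac{1}{2}\sum_{i+j=m}\frac{p_{i}p_{j}}{ij}.\]
Apply the second formula to $\xi$ and the first to the universal bundle, and use
$\frac{ij}{m}\binom{m}{i}=(m-1)\binom{m-2}{i-1}$.
\end{proof}

Introduce a third variable $w$, and give each of $w,s,t$ degree $1$. Write
$P^{j}$ for $Sq^{2j}$, so that $P=\sum P^{j}$ is the ring homomorphism with
$P(x)=x+x^{2}$ for $x=w,s,t$. Let $(w^{m})$ denote the ideal of $\F[w]$, and call
a linear map $(w^{m})\to B_{k}$ \emph{equivariant} if it commutes with every
$P^{j}$. Let $\tau$ be the involution that exchanges $s$ and $t$.

\begin{proposition}
  \label{fexists}
  Suppose that $ev_{2}\in D_{n}$ for an odd integer $e$. Then there is an
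  equivariant map
  \[f\colon(w^{n})\longrightarrow B_{n},\qquad
    f(w^{m})=\sum_{a+b=m-1}f_{a,b}\,s^{a}t^{b},\]
  with the following properties:
  \begin{enumerate}
    \item $f(w^{m})+\tau f(w^{m})=m(s+t)^{m-1}$ for all $m>n$;
    \item if $n=2r+1$, where $r\geq 2$ is a power of $2$, then
          $f_{r,r}\neq f_{2r-1,2r-1}$.
  \end{enumerate}
\end{proposition}

\begin{proof}
By Lemma~\ref{Chern}, $\Omega\xi$ multiplies $x_{i}$ by $e(n-2^{i})$. The vector
$e(nv_{1}-v_{2})$ is in $D_{n}$; let $h$ be a self-map of $SU(n)$ realizing it.
The classes of $h$ and $\Omega\xi$ in $K^{-1}(SU(n))$ agree on $A$
by~(\ref{KA}), so they agree on $F_{2}$ by Lemma~\ref{F2}~(b). Taking adjoints,
the restriction of $\xi\circ\jmath$ to $\Sigma F_{2}$ deforms into $BU(n)$. Thus
$\xi\circ\jmath$ is homotopic to a map of pairs
\[(Y,\Sigma F_{2})\longrightarrow(BU,BU(n)).\]
The group $H^{*}(BU,BU(n))$ is the ideal generated by the $c_{m+1}$ with
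$m\geq n$. Define $f(w^{m})\in H^{*}(Y,\Sigma F_{2})\subset B_{n}$ to be the
pullback of $c_{m+1}$.

By Wu's formula, $P^{j}c_{m+1}$ is the sum of $\binom{m}{j}c_{m+j+1}$ and
products $c_{i}c_{i'}$ with $i>0$ and $i'>m$. The products pull back to zero by
Lemma~\ref{Ycoh}~(a). As $P^{j}w^{m}=\binom{m}{j}w^{m+j}$, the map $f$ is
equivariant.

We have $\pi^{*}f(w^{m})=\jmath^{*}c_{m+1}(\xi)$, and $c_{m+1}=0$ in $BSU(n)$.
Lemmas~\ref{Ycoh} and~\ref{Chern} therefore give the mod-$2$ identities
\[f_{a,b}+f_{b,a}=\gamma_{a+1,b+1}\quad(a\neq b),\qquad
  f_{a,a}=\tfrac{1}{2}\gamma_{a+1,a+1}\]
for $1\leq a,b\leq n-1$ and $a+b+1\geq n$. Since $\delta_{i}\equiv n$ modulo $2$
for $i\geq 2$, we have $\gamma_{a+1,b+1}\equiv(a+b+1)\binom{a+b}{a}$. This is even
when $a=b$. If $m>n$ then every nonzero monomial of degree $m-1$ in $B_{n}$ has
$a,b\geq 1$, so part~(a) follows.

In part~(b) we have $n\equiv 1$ modulo $4$. So for $a\geq 2$,
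\[\tfrac{1}{2}\gamma_{a+1,a+1}\equiv\frac{e-1}{2}+\frac{1}{2}\binom{2a}{a}
  \pmod{2}.\]
The exponent of $2$ in $\binom{2a}{a}$ is the number of ones in the binary
expansion of $a$. It is $1$ for $a=r$ and at least $2$ for $a=2r-1$.
\end{proof}

\section{Preliminary information on Steenrod operations}
\label{sec:Steenrod}

It remains to show that no map $f$ as in Proposition~\ref{fexists} exists. This
section collects the algebra required. Two facts are used repeatedly.

First, squaring is an injection $B_{\lceil m/2\rceil}\to B_{m}$, with
$P^{2j}(x^{2})=(P^{j}x)^{2}$ and $P^{2j+1}(x^{2})=0$. Second, for $i\geq 1$ the
derivation $\partial_{i}$ given by $\partial_{i}x=x^{2^{i}}$ for $x=w,s,t$ is a
polynomial in the $P^{j}$~\cite{Mi}. So equivariant maps commute with
$\partial_{i}$.

\begin{lemma}
  \label{halve}
  Let $n\geq 5$ and let $f\colon(w^{n})\to B_{n}$ be an equivariant map of degree
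  $-1$. Let $u$ be the largest odd integer with $u\leq n-2$, and put
  $c=f_{u,u}$. Then
  \[F\colon(w^{\lfloor n/2\rfloor})\longrightarrow B_{\lceil n/2\rceil},\qquad
    F(w^{m})=\sum_{a+b=m}(f_{2a,2b}+c)\,s^{a}t^{b},\]
  is equivariant.
\end{lemma}

\begin{proof}
If $m\geq n$ is odd then
$\partial_{2}f(w^{m})=f(w^{m+3})=\partial_{1}f(w^{m+2})$. Let $a,b$ be odd with
$a+b+1=m$. Comparing coefficients of $s^{a+3}t^{b}$ gives $f_{a,b}=f_{a+2,b}$
whenever $a+2\leq u$. Similarly $f_{a,b}=f_{a,b+2}$ whenever $b+2\leq u$. Hence
$f_{a,b}=c$ for all odd $a,b\leq u$ with $a+b+1\geq n$.

Define $\sigma\colon(w^{n})\to B_{n}$ by $\sigma(h)=(h(s)+h(t))/(s+t)$, the
division being carried out in $\F[s,t]$. Then $P\sigma(h)=\sigma(Ph)/(1+s+t)$.
As $(s+t)\sigma(Ph)=0$ in $B_{n}$, the map $\sigma$ is equivariant.

All coefficients of $\sigma(w^{m})$ are $1$. So after reducing to $B_{u+2}$, no
odd exponents occur in $(f+c\sigma)(w^{2m+1})$, and this element equals
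$F(w^{m})^{2}$. Here $\lceil(u+2)/2\rceil=\lceil n/2\rceil$. Applying $P^{2j}$ and
using $\binom{2m+1}{2j}\equiv\binom{m}{j}$ shows that $F$ commutes with $P^{j}$.
\end{proof}

The next lemma produces a single element on which the operations act as they do
on a power of $s+t$.

\begin{lemma}
  \label{Thom}
  Let $n\geq 9$, and let $F\colon(w^{\lfloor n/2\rfloor})\to B_{\lceil n/2\rceil}$
  be an equivariant map of degree $0$ such that
  $F(w^{m})+\tau F(w^{m})=(s+t)^{m}$ for $2m+1>n$. Put
  \[\mu=\lfloor n/4\rfloor+2,\qquad\nu=\lceil n/4\rceil-2.\]
  Then there is an element $g\in B_{\nu}$ of degree $\mu$ with
  \[P(g)=(1+s+t)^{\mu}g,\qquad g+\tau g=(s+t)^{\mu}.\]
\end{lemma}

\begin{proof}
Let $q=\lfloor n/4\rfloor$. For $m\geq q$ the element $F(w^{2m+1})$ is defined
and has odd degree, so we may choose polynomials $X_{m},Y_{m}$ with
$F(w^{2m+1})=sX_{m}^{2}+tY_{m}^{2}$. Applying $\partial_{i+1}$ gives
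\[F(w^{2(m+2^{i})})=(s^{2^{i}}X_{m}+t^{2^{i}}Y_{m})^{2}\qquad(i\geq 0).\]
Thus $F(w^{2m})=Z(w^{m})^{2}$ defines an equivariant map
$Z\colon(w^{q+1})\to B_{\nu+2}$, and
\begin{equation}
  \label{ZXY}
  Z(w^{m+2^{i}})=s^{2^{i}}X_{m}+t^{2^{i}}Y_{m}\qquad(m\geq q,\ i\geq 0).
\end{equation}
Also $Z(w^{m})+\tau Z(w^{m})=(s+t)^{m}$ for $m>q$. Extend $Z$ to an
$\F[s,t]$-linear map on $w^{q+1}\F[w,s,t]$. The extension still commutes with
$P$.

Consider the Moore determinant
\[\Delta=\det\begin{pmatrix}w&s&t\\ w^{2}&s^{2}&t^{2}\\ w^{4}&s^{4}&t^{4}
  \end{pmatrix}=st(s+t)\,w(w+s)(w+t)(w+s+t).\]
Expanding along the first column and using~(\ref{ZXY}) for $i=0,1,2$ shows that
$Z(\Delta w^{m})=0$ for all $m\geq q$. Put
\[\Pi=st(s+t)(w+s)(w+t)w^{q+1},\qquad G=Z(\Pi).\]
Since $(w+s+t)\Pi=\Delta w^{q}$, for every polynomial $\phi$ we have
\[Z(\phi(w,s,t)\Pi)=\phi(s+t,s,t)\,G.\]
Now $\Pi$ is a product of linear forms, and $P(\ell)=\ell(1+\ell)$ for any linear
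form $\ell$. Therefore
\[P(G)=Z(P\Pi)=(1+s)^{2}(1+t)^{2}(1+s+t)^{q+2}\,G.\]
As $\Pi$ is symmetric in $s$ and $t$, the element $G+\tau G$ is obtained from
$\Pi$ by setting $w=s+t$. That is, $G+\tau G=s^{2}t^{2}(s+t)^{q+2}$.

The degree of $G$ is $q+6$ and the exponents occurring in $B_{\nu+2}$ are at most
$q$. So $G=s^{2}t^{2}g$ for a unique $g\in B_{\nu}$. Multiplication by
$s^{2}t^{2}$ is an injection $B_{\nu}\to B_{\nu+2}$, so the identities for $G$
give the asserted identities for $g$.
\end{proof}

Finally, we classify such elements.

\begin{lemma}
  \label{descent}
  Let $K$ be a power of $2$. Suppose that $K\leq\mu<2K$ and $\nu>K$, and that
  either $\mu<3K/2$ or $\nu>3K/2$. If $g\in B_{\nu}$ has degree $\mu$ and
  \[P^{j}g=\binom{\mu}{j}(s+t)^{j}g\qquad\text{for }0<j\leq K/2,\]
  then $g=(\alpha s^{K}+\beta t^{K})(s+t)^{\mu-K}$ for some $\alpha,\beta\in\F$.
\end{lemma}

\begin{proof}
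We use induction on $K$, the case $K=1$ being clear. Let $K\geq 2$. The
hypotheses imply that
\begin{equation}
  \label{corner}
  \mu+K/2\leq 2\nu-3.
\end{equation}
Write $\mu=2\mu'+\epsilon$ with $\epsilon\in\{0,1\}$, and let
$\nu'=\lceil\nu/2\rceil$. The triple $(K/2,\mu',\nu')$ satisfies the numerical
hypotheses of the lemma. We claim that $g=(s+t)^{\epsilon}g_{1}^{2}$ for some
$g_{1}\in B_{\nu'}$.

Suppose that $\epsilon=0$, so $P^{1}g=0$. A monomial $s^{a}t^{b}$ of $g$ with
$a,b$ odd contributes $s^{a+1}t^{b}+s^{a}t^{b+1}$ to $P^{1}g$, and no other
monomial contributes either term. This forces $a=b=\nu-1$, which is excluded
by~(\ref{corner}). So $g$ is a square.

Suppose that $\epsilon=1$, so $P^{1}g=(s+t)g$. Only even exponents occur in
$P^{1}g$. Comparing coefficients of $s^{2a+1}t^{2b+1}$ shows that
$s^{2a+1}t^{2b}$ and $s^{2a}t^{2b+1}$ have the same coefficient in $g$ whenever
both monomials are nonzero in $B_{\nu}$. So $g=(s+t)g_{1}^{2}$, proving the claim.

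For $0<i\leq K/4$ let
$E_{i}=P^{i}g_{1}+\binom{\mu'}{i}(s+t)^{i}g_{1}\in B_{\nu'}$. The hypothesis for
$j=2i$ says that $(s+t)^{\epsilon}E_{i}^{2}=0$ in $B_{\nu}$. If $\epsilon=0$ then
$E_{i}=0$. If $\epsilon=1$ then $sE_{i}^{2}$ and $tE_{i}^{2}$ have no monomial in
common, so both vanish. A monomial $s^{a}t^{b}$ of $E_{i}$ would then satisfy
$2a=2b=\nu-1$. This would give $\mu+2i=2\nu-1$, contradicting~(\ref{corner}). So
again $E_{i}=0$. The inductive hypothesis now applies to $g_{1}$, and the lemma
follows.
\end{proof}

\section{The proof of Theorem~\ref{degrees}}
\label{sec:proof}

Suppose that an odd multiple of $v_{2}$ is in $D_{n}$, where $n\geq 5$. Let $f$
be the map in Proposition~\ref{fexists}, and let $F$ be obtained from it by
Lemma~\ref{halve}. We treat the two families of values of $n$ in turn.

\begin{proposition}
  \label{case1}
  The integer $n$ is not of the form $2^{k}+1$.
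\end{proposition}

\begin{proof}
Suppose that $n=2r+1$, where $r\geq 2$ is a power of $2$. Then $u=2r-1$ in
Lemma~\ref{halve}, and $F$ is a map $(w^{r})\to B_{r+1}$. For $0<j<r$ we have
$P^{j}w^{r}=0$ and $\binom{r}{j}\equiv 0$. So Lemma~\ref{descent} applies to
$F(w^{r})$ with $K=\mu=r$ and $\nu=r+1$, and gives
$F(w^{r})=\alpha s^{r}+\beta t^{r}$. But the coefficient of $s^{r/2}t^{r/2}$ in
$F(w^{r})$ is $f_{r,r}+f_{2r-1,2r-1}$, which is nonzero by
Proposition~\ref{fexists}~(b).
\end{proof}

\begin{proposition}
  \label{case2}
  There are integers $a,b\geq 0$ with $|n-2^{a}-2^{b}|\leq 8$.
\end{proposition}

\begin{proof}
Suppose not. Choose $a$ with $2^{a}\leq n<2^{a+1}$. As $2^{a}$ is a sum of two
powers of $2$, we have $n-2^{a}>8$. Choose $b$ with $2^{b}\leq n-2^{a}<2^{b+1}$.
Then $3\leq b<a$ and
\[2^{a}+2^{b}+9\leq n\leq 2^{a}+2^{b+1}-9.\]
Put $K=2^{a-2}$ and $M=2^{b-2}$. The integers $\mu$ and $\nu$ of
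Lemma~\ref{Thom} then satisfy
\begin{equation}
  \label{range}
  K+M<\nu\leq\mu<K+2M\leq 2K.
\end{equation}

By Proposition~\ref{fexists}~(a), $F(w^{m})+\tau F(w^{m})=(s+t)^{m}$ for
$2m+1>n$. So Lemma~\ref{Thom} gives an element $g\in B_{\nu}$ of degree $\mu$ with
$P(g)=(1+s+t)^{\mu}g$ and $g+\tau g=(s+t)^{\mu}$. If $M=K/2$ then $\nu>3K/2$, and
otherwise $\mu<3K/2$. Thus, by Lemma~\ref{descent},
\[g=(\alpha s^{K}+\beta t^{K})(s+t)^{\mu-K}.\]
It follows that $(\alpha+\beta)(s+t)^{\mu}=(s+t)^{\mu}$. The monomial
$s^{K}t^{\mu-K}$ occurs in $(s+t)^{\mu}$ and is nonzero in $B_{\nu}$, so
$\alpha+\beta=1$.

We now calculate $P^{K}g$ in two ways. Since $\mu-K<K$ and $s^{2K}=t^{2K}=0$ in
$B_{\nu}$, the Cartan formula gives $P^{K}g=0$. On the other hand,
$\binom{\mu}{K}$ is odd, so
\[P^{K}g=(s+t)^{K}g=s^{K}t^{K}(s+t)^{\mu-K}.\]
By~(\ref{range}), $M\leq\mu-K<2M$, so $\binom{\mu-K}{M}$ is odd and the right side
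contains the monomial $s^{K+M}t^{\mu-M}$. Both exponents are at most $K+M$, which
is less than $\nu$. Hence $P^{K}g\neq 0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{degrees}]
Part~(a) follows from Propositions~\ref{case1} and~\ref{case2}.

The index of $R_{n}$ in $\Z^{n-1}$ is $\prod_{m=1}^{n-1}m!$. For $n=3$ and $n=4$
the vectors in Lemma~\ref{easy} span subgroups of index $2$ and $12$
respectively. This proves part~(b).

For $n=5$, Lemmas~\ref{easy} and~\ref{SU5map} show that $D_{5}$ contains the
subgroup $D'$ spanned by
\[(1,1,1,1),\qquad(0,2,0,2),\qquad(0,0,12,0),\qquad(0,0,0,24).\]
This is the subgroup defined by the congruences in part~(c). Its index in
$\Z^{4}$ is $576$ and that of $R_{5}$ is $288$, so $D_{5}$ is either $D'$ or
$R_{5}$. By part~(a), $v_{2}\notin D_{5}$. Hence $D_{5}=D'$.
\end{proof}

\end{document}
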